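\documentclass[12pt,reqno]{amsart}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=2.9cm,right=2.9cm,top=2.8cm,bottom=2.8cm]{geometry}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\n}{\mathbf{n}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\dist}{dist}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[lemma]{Definition}
\newtheorem{rmk}[lemma]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Uniqueness for degenerate convective equations]{The sharp threshold for uniqueness \\ in degenerate convective elliptic equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
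Let $p>2$, $N\geq2$, and $r>0$. We prove that the Dirichlet problem for $-\Delta_pu=f(x)+|\nabla u|^r$ has at most one $C^1$ solution for every bounded $f$ if and only if $r=p$ or $r\geq N(p-1)$. For all the other exponents, in every smooth bounded domain, some continuous datum admits infinitely many solutions. The comparison principle at and above the threshold needs no sign condition, and it covers non-homogeneous operators, strongly singular reactions, and the whole space.
\end{abstract}

\maketitle

\section{Introduction and main results}

This paper concerns uniqueness of solutions to the convective equation
\begin{equation}
\label{prob}
\tag{P}
-\Div a(\nabla u)=f(x,u)+g(x,\nabla u)\quad\mbox{in}\;\;\Omega,
\end{equation}
where $\Omega\subseteq\R^N$ is open and $N\geq2$. The operator may be non-homogeneous, and it degenerates at $\nabla u=0$ like the $p$-Laplacian; see ${\rm (H_a)}$ in Section 2. Throughout, $p>2$. The model is the Dirichlet problem
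\begin{equation}
\label{model}
\tag{${\rm P}_r$}
\left\{
\begin{alignedat}{2}
-\Delta_pu&=f(x)+|\nabla u|^r\quad&&\mbox{in}\;\;\Omega,\\
u&=0\quad&&\mbox{on}\;\;\partial\Omega.
\end{alignedat}
\right.
\end{equation}
The sign of the convection term is immaterial, as one sees by changing $u$ into $-u$.

It is well known that uniqueness fails for $r<p-1$. For $r\geq p-1$ the convection term is a locally Lipschitz function of the stress $|\nabla u|^{p-2}\nabla u$, and in dimension one this gives uniqueness. Our main result shows that the answer is different in higher dimensions.

\begin{thm}
\label{mainthm}
Let $\Omega$ be a bounded domain with smooth boundary, $p>2$, and $r>0$. Problem \eqref{model} has at most one solution $u\in C^1(\overline\Omega)$ for every $f\in L^\infty(\Omega)$ if and only if
\[
r=p\qquad\mbox{or}\qquad r\geq N(p-1).
\]
\end{thm}

Since $N(p-1)>p$, uniqueness fails for every exponent below the natural growth $r=p$, and $r=p$ is an isolated exception. Both implications come from more general theorems. For the first one, let $I\subseteq\R$ be an interval and let $f:\Omega\times I\to\R$, $g:\Omega\times\R^N\to\R$ be Carath\'eodory functions, bounded on compact sets, such that
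\begin{equation}
\label{hypf}
\tag{${\rm H_f}$}
f(x,\cdot)\ \mbox{ is non-increasing for a.a. }x\in\Omega
\end{equation}
and, with $C$ uniform as $(x,\xi,\xi')$ ranges in any given compact subset of $\Omega\times\R^{2N}$,
\begin{equation}
\label{hypg}
\tag{${\rm H_g}$}
|g(x,\xi)-g(x,\xi')|\leq C(|\xi|+|\xi'|)^{N(p-1)-1}|\xi-\xi'|.
\end{equation}

\begin{defi}
\label{defsol}
A locally Lipschitz function $u:\Omega\to I$ is a \textit{strong sub-solution} to \eqref{prob} if $\Div a(\nabla u)\in L^\infty_{\rm loc}(\Omega)$ and $-\Div a(\nabla u)\leq f(x,u)+g(x,\nabla u)$ a.e.\ in $\Omega$. \textit{Strong super-solutions} are defined by reversing the inequality.
\end{defi}

Every locally Lipschitz distributional solution is both.

\begin{thm}[Comparison principle]
\label{compthm}
Assume ${\rm (H_a)}$, \eqref{hypf}, and \eqref{hypg}. Let $u$ be a strong sub-solution and $v$ a strong super-solution to \eqref{prob}. If $\{u-v\geq k\}$ is a compact subset of $\Omega$ for every $k>0$, then $u\leq v$ in $\Omega$.
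\end{thm}

\begin{thm}[Non-uniqueness]
\label{nonuniq}
Assume ${\rm (H_a)}$. Let $\Omega$ be a bounded domain with smooth boundary, and let
\[
p-1\leq r<N(p-1),\qquad r\neq p.
\]
Then there exists $f\in C_c(\Omega)$, with $\|f\|_\infty$ as small as we wish, such that
\begin{equation}
\label{aprob}
-\Div a(\nabla u)=f(x)+|\nabla u|^r\quad\mbox{in}\;\;\Omega,\qquad u=0\quad\mbox{on}\;\;\partial\Omega
\end{equation}
has uncountably many solutions in $C^{1}(\overline\Omega)$.
\end{thm}

Let us outline the proofs. The threshold comes from the following heuristic count. If the source is bounded, a solution that is constant outside a tube of radius $\delta$ can have a gradient of size $\delta^{1/(p-1)}$ inside. As $p>2$, the linearized equation diffuses only within the tube, where convection acts as a drift of size $\delta^{(r-p+1)/(p-1)}$. A bounded set contains tubes of length $\delta^{1-N}$. The product of drift and length is large precisely when $r<N(p-1)$.

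For Theorem \ref{nonuniq} we use an infinitely long tube that winds around a compact set $K$ (Lemma \ref{curve}). In it we place an oscillating function $u$ whose averaged drift points towards $K$. This is possible because $r\neq p$ (Lemma \ref{cell}). A weighted energy estimate (Lemma \ref{decay}) then shows that the boundary value can be raised without changing the solution on $K$.

For Theorem \ref{compthm} we must show that no geometry of the critical set does worse than a tube. This is done in Proposition \ref{key}, a weighted $L^1$ estimate for the gradient. It uses only the $W^{1,2}$ regularity of the stress, and no information on the size of the critical set.

\medskip

Three features of \eqref{prob} connect these results with earlier work:
\begin{itemize}
\item the reaction may be strongly singular, and $\Omega$ may be the whole space;
\item the operator is degenerate, while the source has no sign and need not be strictly monotone in $u$;
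\item for $r\neq p$ the convection term is not removed by the exponential change of variable.
\end{itemize}

Existence of positive solutions to \eqref{prob} in $\R^N$, with a strongly singular $f$, was proved by Gambera and Guarnotta \cite{GG}, whose paper is our starting point. The survey \cite{GLM} shows how little is known on uniqueness for singular convective problems. A uniqueness theorem for the Robin problem with $p=2$ is in \cite{GMM}, and \cite{Gu} records the corresponding question for $p\neq2$ as open. Remark \ref{entire} gives the consequence of Theorem \ref{compthm} for entire solutions.

Comparison with gradient terms is classical for uniformly elliptic operators, and for solutions without critical points; see \cite{GT,PS}, and \cite{BP} for unbounded solutions. Betta, Mercaldo, Murat, and Porzio \cite{BMMP} treat $p>2$ for the non-degenerate operator $\Div((1+|\nabla u|^2)^{(p-2)/2}\nabla u)$. The works closest to ours are those of Porretta \cite{Po} and Leonori, Porretta, and Riey \cite{LPR}, on the degenerate case; see also \cite{ABM,MMS,MV}. As far as we know, the available results for \eqref{model} with $p>2$ and $r\neq p$ all need an additional assumption, such as a strictly monotone zero order term or a sign condition on the source. We know neither of a previous uniqueness theorem for arbitrary bounded $f$ with $r\neq p$, nor of a counterexample among $C^1$ solutions with $r\geq p-1$.

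The case $r=p$ of Theorem \ref{mainthm} is not new. It follows from an exponential change of variable and the inequality of D\'iaz and Sa\'a \cite{DSa}; see De Coster and Fern\'andez \cite[Section 3]{DF}.

Several tools are borrowed. Passing from energy bounds on level strips to an $L^1$ gradient bound is the method of Boccardo and Gallou\"et \cite{BG}, and Proposition \ref{key} is a degenerate version of their estimate. Damascelli and Sciunzi \cite{DS} derived weighted Poincar\'e inequalities from second order estimates when the source is positive. Lemma \ref{second} is a weighted form of a computation in \cite{CM,GM}, and the sequence \eqref{envelope} imitates the frequency envelopes of \cite{Tao}. The counterexample uses laminates and oscillating test functions from homogenization theory \cite{Tar}, together with exponential weights in the style of Agmon \cite{Ag}.

\section{Preliminaries}

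We write $|E|$ for the Lebesgue measure of $E$ and $\one_E$ for its characteristic function. The letters $c,C$ denote positive constants that may change from line to line, and $X\approx Y$ means $cY\leq X\leq CY$.

We assume $a(\xi)=a_0(|\xi|)\xi$, where $a_0:(0,+\infty)\to(0,+\infty)$ is of class $C^1$ and
\begin{equation}
\tag{${\rm H_a}$}
\begin{gathered}
-1<\inf_{t>0}\frac{ta_0'(t)}{a_0(t)}\leq\sup_{t>0}\frac{ta_0'(t)}{a_0(t)}<+\infty,\\
\lim_{t\to0^+}\frac{a_0(t)}{t^{p-2}}=1,\qquad\lim_{t\to0^+}\frac{ta_0'(t)}{a_0(t)}=p-2.
\end{gathered}
\end{equation}
So $p$ describes the behavior of $a$ at the origin. Examples are $\Delta_p$ and $\Delta_p+\Delta_q$ with $q>p$. For $\xi\neq0$ the Jacobian matrix $Da(\xi)$ is symmetric and positive definite, the ratio of its eigenvalues is bounded, and $\xi$ is an eigenvector. Moreover $a\in C^1(\R^N;\R^N)$ and, as $\xi\to0$,
\begin{equation}
\label{Da}
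Da(\xi)=A(\xi)+o(|\xi|^{p-2}),\qquad A(\xi):=|\xi|^{p-2}\Big({\rm Id}+(p-2)\frac{\xi\otimes\xi}{|\xi|^2}\Big).
\end{equation}
Hence, on bounded sets, $|a(\xi)|\approx|\xi|^{p-1}$, $|Da(\xi)|\approx|\xi|^{p-2}$, and
\begin{equation}
\label{mono}
(a(\xi)-a(\xi'))\cdot(\xi-\xi')\geq c(|\xi|+|\xi'|)^{p-2}|\xi-\xi'|^2.
\end{equation}

We use two known results. The first combines \cite{L91} with \cite{CM}; see also \cite{Lou,GM}.

\begin{prop}
\label{reg}
If $u$ is locally Lipschitz in $\Omega$ and $\Div a(\nabla u)\in L^\infty_{\rm loc}(\Omega)$, then $u\in C^1(\Omega)$ and $a(\nabla u)\in W^{1,2}_{\rm loc}(\Omega;\R^N)$.
\end{prop}

The second is the sub-super-solution theorem \cite[Chapter 3]{CLM}, combined with the boundary regularity of \cite{L88}.

\begin{prop}
\label{subsuper}
Let $\Omega$ be a bounded smooth domain, let $a_0(t)$ be a multiple of $t^{p-2}$ for large $t$, and let $\mathcal F$ be a bounded Carath\'eodory function. Let $\underline v\leq\overline v$ be a Lipschitz weak sub-solution and a Lipschitz weak super-solution of $-\Div a(\nabla v)=\mathcal F(x,v,\nabla v)$, with $\underline v\leq0\leq\overline v$ on $\partial\Omega$. Then there is a weak solution $v\in W^{1,p}_0(\Omega)$ such that $\underline v\leq v\leq\overline v$. Moreover $\|v\|_{C^{1,\alpha}(\overline\Omega)}\leq C$, where $\alpha>0$ and $C$ depend only on $a$, $\Omega$, and a bound for $|\mathcal F|$.
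\end{prop}

The next lemma is the only place where the equation enters the proof of Proposition \ref{key}.

\begin{lemma}
\label{second}
Let $u$ be as in Proposition \ref{reg}, $V:=a(\nabla u)$, $m:=|V|$, and $D:=1+|\nabla V|$. Let $\Omega'\Subset\Omega$ be bounded and open, and let $\psi\geq0$ be a Lipschitz, piecewise $C^1$ function on $[0,+\infty)$ with $0\leq t\psi'(t)\leq L\psi(t)$. Then, for every Lipschitz $\phi\geq0$ with compact support in $\Omega'$,
\[
\int\psi(m)D^2\phi\leq C\int\psi(m)\phi+C\int\psi(m)\,mD\,|\nabla\phi|,
\]
where $C$ depends only on $N$, $a$, $L$, and $\|\Div V\|_{L^\infty(\Omega')}$.
\end{lemma}

\begin{proof}
We sum over repeated indices. For smooth fields,
\[
\partial_i(V_j\partial_jV_i-V_i\Div V)=\partial_iV_j\,\partial_jV_i-(\Div V)^2.
\]
By mollification this identity holds weakly for our $V$, and it can be tested with $\psi(m)\phi\in W^{1,2}\cap L^\infty$. This gives
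\begin{equation}
\label{identity}
\int\psi(m)\phi\,\big[\partial_iV_j\,\partial_jV_i-(\Div V)^2\big]=-\int\nabla(\psi(m)\phi)\cdot\big[(\nabla V)V-V\Div V\big].
\end{equation}
We have $\nabla V=0$ a.e.\ in $\{V=0\}$. In the open set $\{V\neq0\}$ the field $\nabla u=a^{-1}(V)$ belongs to $W^{1,2}_{\rm loc}$, and $\nabla V=MH$ with $M:=Da(\nabla u)$ and $H:=\nabla^2u$. In a basis where $M={\rm diag}(\lambda_i)$,
\[
\partial_iV_j\,\partial_jV_i=\sum_{i,j}\lambda_i\lambda_jH_{ij}^2\geq c|\nabla V|^2.
\]
Also, $\nabla m=HMV/m$ is a positive multiple of $HV$, so $\nabla m\cdot(\nabla V)V\geq0$. Dropping the corresponding term from \eqref{identity}, we get
\[
c\int\psi(m)\phi|\nabla V|^2\leq C\int\psi(m)\phi+C\int m\psi'(m)\phi|\nabla V|+C\int\psi(m)\,m|\nabla V||\nabla\phi|.
\]
Young's inequality concludes the proof.
\end{proof}

The last two lemmas serve for the counterexample. Set $B(\xi):=r|\xi|^{r-2}\xi$, which is the gradient of $|\xi|^r$. The number $j$ below is the averaged drift produced by an oscillation of amplitude $\eta$.

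\begin{lemma}
\label{cell}
Let $r>1$, $r\neq p$, and $k:=\sqrt p\,{\rm sign}(r-p)$. For orthonormal vectors $\e,\nu\in\R^N$ set $\n:=k\e+\nu$ and $\n^\perp:=\e-k\nu$. There exist $\eta_0\in(0,\frac12)$ and smooth functions $P(\eta)$, $j(\eta)$, $\Psi(\eta,\theta)$, $\Sigma(\eta,\theta)$, defined for $|\eta|\leq\eta_0$, $2\pi$-periodic in $\theta$, and independent of $\e,\nu$, such that $\xi:=\nu+\eta\cos\theta\,\n$ satisfies
\begin{equation}
\label{celleq}
B(\xi)-A(\xi)(P\nu+\Psi_\theta\,\n)=j\,\e+\Sigma_\theta\,\n^\perp.
\end{equation}
At $\eta=0$ one has $P=\frac r{p-1}$ and $j=\Psi=\Sigma=0$. Moreover, $j>0$ in $(0,\eta_0]$.
\end{lemma}

\begin{proof}
We work in the $L^2$ space of periodic fields with values in ${\rm span}\{\e,\nu\}$, and denote by $\langle\cdot\rangle$ the mean in $\theta$. The subspace $\mathcal E:=\{P\nu+\phi\,\n:\,P\in\R,\ \langle\phi\rangle=0\}$ has orthogonal complement $\mathcal E^\perp=\{j\e+\tilde\phi\,\n^\perp:\,j\in\R,\ \langle\tilde\phi\rangle=0\}$. By the Lax--Milgram lemma there is a unique $E\in\mathcal E$ such that $B(\xi)-A(\xi)E\in\mathcal E^\perp$, and $E$ depends smoothly on $\eta$. This defines $P,\phi,j,\tilde\phi$. Since $A(\xi)\n$ and $\n^\perp$ are linearly independent, $\phi$ and $\tilde\phi$ are smooth in $(\eta,\theta)$. Taking their primitives with zero mean as $\Psi$ and $\Sigma$ gives \eqref{celleq}. The values at $\eta=0$ follow by uniqueness.

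To compute $j$, let $\zeta\in\e+\mathcal E$ be the unique field with $A(\xi)\zeta\in\mathcal E^\perp$. Then
\[
j=\langle(B(\xi)-A(\xi)E)\cdot\zeta\rangle=\langle B(\xi)\cdot\zeta\rangle.
\]
As $\xi\in\mathcal E$, we also have $0=\langle A(\xi)\xi\cdot\zeta\rangle=(p-1)\langle|\xi|^{p-2}\xi\cdot\zeta\rangle$. Hence
\[
j=r\big\langle(|\xi|^{r-2}-|\xi|^{p-2})\,\xi\cdot\zeta\big\rangle,\qquad|\xi|^{r-2}-|\xi|^{p-2}=(r-p)\eta\cos\theta+O(\eta^2).
\]
Write $\zeta=\e+\eta(P_1\nu+\phi_1\n)+O(\eta^2)$ with $\langle\phi_1\rangle=0$, and note that
\[
A(\xi)\e=\e+\eta(p-2)\cos\theta\,(\e+k\nu)+O(\eta^2).
\]
The function $\n\cdot A(\xi)\zeta$ is constant in $\theta$, so $2(p-2)k\cos\theta+(k^2+p-1)\phi_1=0$. Therefore
\[
\xi\cdot\zeta=\eta(k\cos\theta+P_1+\phi_1)+O(\eta^2)=\eta\Big(P_1+\frac{3k}{2p-1}\cos\theta\Big)+O(\eta^2),
\]
and finally
\[
j=\frac{3r(r-p)k}{2(2p-1)}\,\eta^2+O(\eta^3).\qedhere
\]
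\end{proof}

Let $\T:=\R/\mathbb Z$. For $n\geq2$ the torus $\T^{n-1}$ embeds in $\R^n$ as a hypersurface. A collar of it gives a smooth embedding $X:\T^{n-1}\times[-1,1]\to\R^n$.

\begin{lemma}
\label{curve}
Suppose $(n-2)b<1<(n-1)b$, and set $\iota:=(n-1)b-1\in(0,b)$. The curve
\[
\Gamma(s):=X\big(s,\,s^{1-b},\,\dots,\,s^{1-(n-2)b},\,s^{-\iota}\big),\qquad s\geq1,
\]
has bounded derivatives of every order, and $|\Gamma'|\approx1$. There are $c_0,C>0$ such that, for large $s$:
\begin{itemize}
\item[${\rm (i)}$] if $|\Gamma(s')-\Gamma(s)|\leq c_0s^{-b}$, then $|s'-s|\leq Cs^{-b}$;
\item[${\rm (ii)}$] each point of $X(\T^{n-1}\times\{s^{-\iota}\})$ lies within distance $Cs^{-b}$ of $\Gamma([s/2,2s])$.
\end{itemize}
\end{lemma}

\begin{proof}
The first assertion is clear. For $i=1,\dots,n$, the $i$-th coordinate $\gamma_i(s):=s^{1-(i-1)b}$ is monotone, and its speed on $[s/2,2s]$ is comparable to $s^{-(i-1)b}$.

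(i) The map $X$ is bi-Lipschitz. So $|\gamma_n(s')-\gamma_n(s)|\leq Cc_0s^{-b}$, and the same bound holds modulo $\mathbb Z$ for the other coordinates. As $\iota<b$, we get $s'\in[s/2,2s]$. If the bound holds in $\R$ for $\gamma_i$, then comparing speeds gives $|\gamma_{i-1}(s')-\gamma_{i-1}(s)|\leq C'c_0<\frac12$. Hence the bound holds in $\R$ for $\gamma_{i-1}$ too. Descending to $i=1$ proves (i).

(ii) Start from the parameter $s$. For $i=n-1,\dots,1$ in turn, change it by at most $Cs^{(i-1)b}=o(s)$ so as to match the $i$-th coordinate of the given point. Each such change moves the later coordinates by at most $Cs^{-b}$.
\end{proof}

\section{Proof of the main results}

\subsection{A weighted gradient estimate}

The notation introduced in this sub-section is not used afterwards.

\begin{prop}
\label{key}
Let $u$ be as in Proposition \ref{reg} and let $F\subseteq\Omega$ be compact. There is a function $\vartheta$, with $\vartheta(s)\to0$ as $s\to0^+$, having the following property. If $w$ is Lipschitz, vanishes outside $F$, and
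\begin{equation}
\label{strip}
\int_{\{w\in E\}}|\nabla u|^{p-2}|\nabla w|^2\leq|E|\quad\mbox{for all Borel sets }E\subseteq\R,
\end{equation}
then
\[
\int_\Omega|\nabla u|^{N(p-1)-1}|\nabla w|\leq\vartheta\big(|\{\nabla w\neq0\}|\big).
\]
\end{prop}

\begin{proof}
Fix a bounded open set $\Omega'$ with $F\subseteq\Omega'\Subset\Omega$, and let $V,m,D$ be as in Lemma \ref{second}. Multiplying $V$ by a constant, which affects that lemma only through $C$, we assume $m\leq1$ in $\Omega'$. Constants may depend on $u$ and $F$, but not on $w$. Set
\[
\beta:=\frac{p-2}{p-1}\in(0,1),\qquad\tau:=\frac\beta{8N},\qquad\epsilon:=\frac\tau2,\qquad K:=\frac{N+1}\epsilon.
\]
The letters $\lambda,\mu$ range in $\{1,\frac12,\frac14,\dots\}$, and $[\lambda:\mu]:=\max\{\lambda/\mu,\mu/\lambda\}$. Define
\[
U_\lambda:=\Omega'\cap\{\lambda/2<m\leq\lambda\},\qquad U^*_\lambda:=\Omega'\cap\{\lambda/4<m<2\lambda\},\qquad\psi_\lambda:=\min\{1,m/\lambda\}^{2K}.
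\]
Composing $m/\lambda$ with a fixed cut-off function gives $\chi_\lambda\in W^{1,2}(\Omega')$ such that $\one_{U_\lambda}\leq\chi_\lambda\leq\one_{U^*_\lambda}$ and $|\nabla\chi_\lambda|\leq C\lambda^{-1}D\one_{U^*_\lambda}$. Since $|\nabla u|^{p-2}\approx m^\beta$, assumption \eqref{strip} yields
\begin{equation}
\label{strip2}
\int_{U_\lambda}\Phi(w)|\nabla w|^2\leq C\lambda^{-\beta}\int_\R\Phi\quad\mbox{for all Borel functions }\Phi\geq0.
\end{equation}
Next put
\begin{equation}
\label{envelope}
\alpha_\lambda:=\sum_\mu[\lambda:\mu]^{-\beta/2}\Big(\mu+\int_{U^*_\mu}D^2\Big).
\end{equation}
Because $D\in L^2(\Omega')$, we have
\begin{equation}
\label{alpha}
\sum_\lambda\alpha_\lambda<+\infty,\qquad\alpha_\lambda\geq\lambda^{\beta/2},\qquad\alpha_\lambda\geq\int_{U^*_\lambda}D^2\geq|U^*_\lambda|,\qquad\alpha_\mu\leq[\lambda:\mu]^{\beta/2}\alpha_\lambda.
\end{equation}
Finally, set
\[
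n_\lambda:=\alpha_\lambda\lambda^{-N}\geq1,\qquad h_\lambda:=\lambda^{2-N-\beta},\qquad L_\lambda:=n_\lambda h_\lambda.
\]
The idea is that the values of $w$ on $U_\lambda$ concentrate on about $n_\lambda$ intervals of length $h_\lambda$.

\smallskip\noindent
\textit{\underline{Step 1}: a Hardy inequality away from few values of $w$.} \\
Tile $\R^N$ with cubes of side $\sigma\mu$, where $\sigma>0$ is small, and keep the cubes that meet $F$. They are contained in $\Omega'$. Call such a cube $Q$ \textit{full} if $|Q\cap U^*_\mu|>|Q|/2$. The full cubes have total measure at most $2\alpha_\mu$. Let $Z_\mu\subseteq\R$ consist of $0$ and of one median $w_Q$ of $w$ on each full cube $Q$.

Let $\phi\geq0$ be Lipschitz on $\R$, with $\phi(0)=0$. Poincar\'e's inequality gives $\int_Q|z|\leq C\sigma\mu\int_Q|\nabla z|$ whenever $z\in W^{1,1}(Q)$ vanishes on half of $Q$. If $Q$ is not full, we apply it to $\chi_\mu\phi(w)$. If $Q$ is full, we apply it to the two functions $\chi_\mu(\phi(w)-\phi(w_Q))_+\one_{\{\pm(w-w_Q)>0\}}$. Summing over the cubes,
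\[
\int_{U_\mu}\phi(w)\leq C\sigma\int_{U^*_\mu}\big(D\phi(w)+m|\nabla\phi(w)|\big)+2\alpha_\mu\max_{Z_\mu}\phi,
\]
with $C$ independent of $\sigma$. Multiply by $\min\{1,\mu/\lambda\}^{2K}$, which is comparable to $\psi_\lambda$ on $U^*_\mu$, and sum over $\mu$. This bounds $\int\psi_\lambda\phi(w)$. We insert the bound in Lemma \ref{second} and fix $\sigma$ so small that the term containing $D\phi(w)$ is absorbed. The result is
\begin{equation}
\label{hardy0}
\int\psi_\lambda D^2\phi(w)\leq C\int\psi_\lambda mD|\nabla\phi(w)|+C\sum_\mu\min\{1,\mu/\lambda\}^{2K}\alpha_\mu\max_{Z_\mu}\phi.
\end{equation}
Now $Z_\mu$ has at most $Cn_\mu$ points. Consider the $1$-Lipschitz function
\[
d_\lambda(k):=\min\Big\{|k|,\ \inf_\mu\big[\dist(k,Z_\mu)+h_\lambda(\lambda/\mu)^K\big]\Big\},\qquad k\in\R.
\]
If $0\leq\phi\leq d_\lambda$, the last sum in \eqref{hardy0} is at most $h_\lambda\sum_\mu[\lambda:\mu]^{-K}\alpha_\mu$. So, by \eqref{alpha},
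\begin{equation}
\label{hardy}
\int\psi_\lambda D^2\phi(w)\leq C\int\psi_\lambda mD|\nabla\phi(w)|+C\alpha_\lambda h_\lambda.
\end{equation}
Moreover, \eqref{alpha} and the choice of $K$ give, for every $R\geq1$,
\begin{equation}
\label{sublevel}
|\{d_\lambda<Rh_\lambda\}|\leq CRh_\lambda\sum_{\mu\geq\lambda R^{-1/K}}n_\mu\leq CL_\lambda R^{1+\epsilon}.
\end{equation}

\smallskip\noindent
\textit{\underline{Step 2}: a self-improving bound.} \\
Let $\mathcal S\geq1$ be the least constant such that, for all $\lambda$ and all Borel sets $E$ of finite measure,
\[
Y_\lambda(E):=\int_{U_\lambda\cap\{w\in E\}}mD|\nabla w|\leq\mathcal S\,\alpha_\lambda h_\lambda\Big(1+\frac{|E|}{L_\lambda}\Big)^\tau.
\]
It is finite, since $w$ is Lipschitz and $\alpha_\lambda h_\lambda\geq1$. We claim that $\mathcal S\leq C$. From \eqref{alpha},
\[
\begin{alignedat}{3}
&\alpha_\mu h_\mu\leq(\lambda/\mu)^{\beta/2}\alpha_\lambda h_\lambda,\qquad&&L_\lambda\leq(\mu/\lambda)^{2N}L_\mu\qquad&&\mbox{if }\mu\geq\lambda,\\
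&\alpha_\mu h_\mu\leq(\lambda/\mu)^{N}\alpha_\lambda h_\lambda,&&L_\lambda\leq L_\mu&&\mbox{if }\mu<\lambda.
\end{alignedat}
\]
As $2N\tau=\beta/4$ and $2K>N$, it follows that
\[
\sum_\mu\min\{1,\mu/\lambda\}^{2K}Y_\mu(E)\leq C\mathcal S\alpha_\lambda h_\lambda\Big(1+\frac{|E|}{L_\lambda}\Big)^\tau.
\]
Let $H>0$ and let $\phi$ be $1$-Lipschitz, with $0\leq\phi\leq\min\{d_\lambda,H\}$. Then $|\nabla\phi(w)|\leq|\nabla w|\one_{\{\phi(w)<H\}}$ a.e., so the last inequality and \eqref{hardy} yield
\begin{equation}
\label{boot}
\int\psi_\lambda\big(D^2\phi(w)+mD|\nabla\phi(w)|\big)\leq C\mathcal S\alpha_\lambda h_\lambda\Big(1+\frac{|\{\phi<H\}|}{L_\lambda}\Big)^\tau.
\end{equation}
Given $E$, choose $R:=1+|E|/L_\lambda$, $H:=Rh_\lambda$, and $\phi:=\min\{d_\lambda,H\}$. Splitting $\{d_\lambda<H\}$ dyadically and using \eqref{sublevel}, we find
\[
\int_E\frac{{\rm d}k}{h_\lambda+\phi}\leq\frac{|E|}H+\int_{\{d_\lambda<H\}}\frac{{\rm d}k}{h_\lambda+d_\lambda}\leq Cn_\lambda R^\epsilon.
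\]
By the Cauchy--Schwarz inequality, \eqref{strip2}, \eqref{alpha}, \eqref{sublevel}, and \eqref{boot},
\[
\begin{split}
Y_\lambda(E)^2&\leq\lambda^2\int_{U_\lambda}D^2(h_\lambda+\phi(w))\int_{U_\lambda\cap\{w\in E\}}\frac{|\nabla w|^2}{h_\lambda+\phi(w)}\\
&\leq C\mathcal S\alpha_\lambda h_\lambda R^{\tau(1+\epsilon)}\,\lambda^{2-\beta}n_\lambda R^\epsilon\leq C\mathcal S(\alpha_\lambda h_\lambda R^\tau)^2.
\end{split}
\]
Here we used $\lambda^{2-\beta}n_\lambda=\alpha_\lambda h_\lambda$. Thus $\mathcal S\leq C\mathcal S^{1/2}$, which proves the claim.

\smallskip\noindent
\textit{\underline{Step 3}: distribution of the values of $w$.} \\
By \eqref{strip2}, the measure $E\mapsto|U_\lambda\cap\{\nabla w\neq0\}\cap\{w\in E\}|$ is absolutely continuous. Let $\varrho_\lambda$ be its density and $\varrho^*_\lambda$ the decreasing rearrangement of $\varrho_\lambda$. Put $s:=|\{\nabla w\neq0\}|$. We claim that
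\begin{equation}
\label{rearr}
\varrho^*_\lambda(RL_\lambda)\leq C\frac{\alpha_\lambda}{L_\lambda}\min\Big\{\frac s{\alpha_\lambda R},\ \frac1R,\ R^{-2-\frac1{2N}}\Big\}\qquad\forall R>0.
\end{equation}
The first two bounds hold because $\int\varrho_\lambda\leq\min\{s,\alpha_\lambda\}$. So it suffices to prove the third one for $R$ larger than a constant, and for $\varsigma:=\varrho^*_\lambda(RL_\lambda)>0$.

Pick $E\subseteq\{\varrho_\lambda\geq\varsigma\}$ with $|E|=RL_\lambda$. Then pick a set $Z$ of at most $n_\lambda$ points such that $|E\cap J|\leq Rh_\lambda$ for each component $J$ of $\R\setminus Z$. Let
\[
H:=R^{1-\epsilon}h_\lambda,\qquad\phi:=\min\{d_\lambda,\ \dist(\cdot,Z),\ H\},\qquad E':=E\cap\{\phi=H\}.
\]
By \eqref{sublevel}, $|\{\phi<H\}|\leq CL_\lambda R^{1-\epsilon^2}\leq|E|/2$ for large $R$. In particular $|E'|\geq|E|/2$. For each $J$, the function $z_J:=\chi_\lambda\,(\phi\one_J)(w)$ belongs to $W^{1,1}$ and has compact support. It equals $H$ on a set of measure at least $\varsigma|E'\cap J|$. Sobolev's inequality gives
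\[
H\varsigma^{1-\frac1N}(Rh_\lambda)^{-\frac1N}|E'\cap J|\leq H(\varsigma|E'\cap J|)^{1-\frac1N}\leq C\int|\nabla z_J|.
\]
Summing over $J$ and using \eqref{boot}, we obtain
\[
Hn_\lambda(\varsigma Rh_\lambda)^{1-\frac1N}\leq\frac C\lambda\int\psi_\lambda\big(D\phi(w)+m|\nabla\phi(w)|\big)\leq\frac C\lambda\alpha_\lambda h_\lambda R^\tau.
\]
Hence $\varsigma Rh_\lambda\leq C\lambda^NR^{-\frac N{N-1}(1-\tau-\epsilon)}$. Since $\tau+\epsilon<\frac1{2N}$ and $\lambda^N/h_\lambda=\alpha_\lambda/L_\lambda$, this proves \eqref{rearr}.

\smallskip\noindent
\textit{\underline{Step 4}: summation.} \\
The Cauchy--Schwarz inequality and \eqref{strip2} give
\[
\int_{U_\lambda}|\nabla w|\leq\Big(\int_{U_\lambda\cap\{\nabla w\neq0\}}\varrho_\lambda(w)^{-\frac12}\Big)^{\frac12}\Big(\int_{U_\lambda}\varrho_\lambda(w)^{\frac12}|\nabla w|^2\Big)^{\frac12}\leq C\lambda^{-\beta/2}\int_\R\varrho_\lambda^{1/2}.
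\]
On $U_\lambda$ we have $|\nabla u|^{N(p-1)-1}\approx\lambda^{N-1+\beta}$, while $\lambda^{N-1+\beta/2}(\alpha_\lambda L_\lambda)^{1/2}=\alpha_\lambda$. So \eqref{rearr} yields
\[
\int_\Omega|\nabla u|^{N(p-1)-1}|\nabla w|\leq C\sum_\lambda\alpha_\lambda\int_0^{+\infty}\min\Big\{\frac s{\alpha_\lambda R},\ \frac1R,\ R^{-2-\frac1{2N}}\Big\}^{\frac12}{\rm d}R=:\vartheta(s).
\]
By \eqref{alpha} and dominated convergence, $\vartheta(s)\to0$ as $s\to0^+$.
\end{proof}

\subsection{The comparison principle}

\begin{proof}[Proof of Theorem \ref{compthm}]
Suppose $k_0:=\sup_\Omega(u-v)>0$. This supremum is attained, and $F:=\{u-v\geq k_0/2\}$ is compact. For $k_0/2\leq k<k_0$ set
\[
w:=(u-v-k)_+,\qquad M:=\int_{\{w>0\}}|g(x,\nabla u)-g(x,\nabla v)|.
\]
Given a bounded interval $E$, subtract the inequalities for $u$ and $v$ and test with the function $|E\cap(0,w)|$. By \eqref{hypf} and \eqref{mono},
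\[
c\int_{\{w\in E\}}(|\nabla u|+|\nabla v|)^{p-2}|\nabla w|^2\leq M|E|,
\]
with $c$ independent of $k$. This inequality extends to all Borel sets $E$. It forces $M>0$, because $w$ has compact support and $w\not\equiv0$. So $cw/M$ satisfies \eqref{strip}, both for $u$ and for $v$. Let $\vartheta$ be the sum of the two functions given by Proposition \ref{key}. Using \eqref{hypg},
\[
M\leq C\int_\Omega\big(|\nabla u|^{N(p-1)-1}+|\nabla v|^{N(p-1)-1}\big)|\nabla w|\leq CM\,\vartheta\big(|\{\nabla w\neq0\}|\big).
\]
But $|\{\nabla w\neq0\}|\leq|\{k<u-v<k_0\}|\to0$ as $k\to k_0^-$, a contradiction.
\end{proof}

\begin{rmk}
\label{entire}
Take $\Omega=\R^N$ and $I=(0,+\infty)$. Under the hypotheses of Theorem \ref{compthm}, for every $\ell\geq0$ equation \eqref{prob} has at most one positive, locally Lipschitz solution with $u(x)\to\ell$ as $|x|\to\infty$. No energy condition or rate of decay is needed. This applies to $f(x,s)=h(x)s^{-\gamma}+h_0(x)$ for any $\gamma>0$, with $h,h_0\in L^\infty_{\rm loc}(\R^N)$ and $h\geq0$. Beyond local Lipschitz continuity, \eqref{hypg} restricts $g$ only near $\xi=0$, so it is compatible with the growth condition used for existence in \cite{GG}.
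\end{rmk}

\subsection{Construction of the datum}

We now assume the hypotheses of Theorem \ref{nonuniq}. All the solutions we construct have gradient bounded by $1$. So we may modify $a_0$ in $(1,+\infty)$, keeping ${\rm (H_a)}$, and suppose that Proposition \ref{subsuper} applies.

\smallskip\noindent
\textit{The exponents.} We fix an integer $n\geq2$ and $b,\tau>0$ such that
\begin{equation}
\label{exps}
(n-1)b>1,\qquad\tau(p-1)>b,\qquad0<\mu:=1-\tau(r-p+1)\leq1-(n-2)b.
\end{equation}
If $r=p-1$, take $n=b=\tau=2$. If $r>p-1$, take $n=N$. Since $r<N(p-1)$, we can choose $b>\frac1{N-1}$ with $(N-2)b<1$ and $b(r-p+1)<p-1$, and then $\tau$ slightly smaller than $\frac1{r-p+1}$. This is the only use of the upper bound on $r$.

\smallskip\noindent
\textit{The tube.} Let $X,\Gamma,\iota$ be as in Lemma \ref{curve}. Let $K$ be the compact set enclosed by $X(\T^{n-1}\times\{0\})$; we orient the collar so that $\Gamma$ lies outside $K$. If $n=N$, we place $K$ and the collar inside $\Omega$ and set $\sigma:=1$. If $n=2<N$, we suppose $0\in\Omega$ and place them in the open upper half-plane, close to the origin. We then regard planar sets, functions, and fields as rotationally symmetric ones in $\Omega$, through $x\mapsto(x_1,|(x_2,\dots,x_N)|)$, and set $\sigma:=|(x_2,\dots,x_N)|^{N-2}$. In both cases $\sigma$ is smooth and $\sigma\approx1$ on the collar.

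Let $d:\overline\Omega\to[0,+\infty)$ vanish on $K$, be smooth and positive in $\overline\Omega\setminus K$, and agree there with the last collar coordinate near $K$. Put $S:=d^{-1/\iota}$ in $\overline\Omega\setminus K$, so that $S(\Gamma(s))=s$ for large $s$. By \eqref{exps} we have $\mu+\iota\leq b$, whence
\begin{equation}
\label{gradS}
|\nabla\log S|\leq CS^\iota,\qquad|\nabla S^\mu|\leq CS^b.
\end{equation}

Let $\delta(s):=c_0s^{-b}/20$. The normal discs to $\Gamma$ at $\Gamma(s)$ of radius $9\delta(s)$ are pairwise disjoint for $s$ larger than some $s_*$. Indeed, if the discs at $s<s'$ share a point $x$, then $s'-s\leq C\delta(s)$ by Lemma \ref{curve}(i). So $(x-\Gamma)\cdot\Gamma'$ is strictly decreasing on $[s,s']$, and it cannot vanish at both ends.

Let $T$ be the union of these discs. In $T$ we regard $s$ as a function of $x$, and set
\[
\rho:=|x-\Gamma(s)|,\qquad y:=\frac\rho{\delta(s)},\qquad\nu:=\nabla\rho,\qquad\e:=\frac{\Gamma'(s)}{|\Gamma'(s)|},\qquad T_0:=T\cap\{3<y<4\}.
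\]
Off the curve, $\e$ and $\nu$ are orthonormal. Moreover,
\begin{equation}
\label{fermi}
\nabla s=\frac{1+O(\delta)}{|\Gamma'(s)|}\,\e,\qquad|\nabla^2s|+|\nabla\e|+\rho|\nabla\nu|\leq C,\qquad\Div(\sigma^{-1}\e)=0.
\end{equation}
The last identity holds because, in $\R^n$, one has $\Div\e=\frac{{\rm d}\e}{{\rm d}s}\cdot\nabla s=0$. By \eqref{gradS}, in $T$ we have $S\approx s$ and $|S^\mu-s^\mu|\leq C$. Define also
\[
t(s):=s^{-\tau}\sigma(\Gamma(s))^{-\frac1{r-1}},\qquad\kappa(s):=t(s)^{r-p+1}=s^{\mu-1}\leq1.
\]
The formula for $\kappa$ holds since either $\sigma=1$ or $r=p-1$. Each of $\delta,t,\kappa$ bounds its own first and second derivatives, up to a constant factor.

\smallskip\noindent
\textit{The first solution.} Below we choose small numbers $\lambda,\epsilon\in(0,1)$ and large numbers $s_0,S_1$, in this order. The constants $c,C$, and those implicit in $O(\cdot)$ and $\approx$, do not depend on them. Constants that may depend on them are denoted by $C_*$.

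Let $h:\R\to[0,1]$ be smooth, equal to $1$ in $[2,5]$, equal to $0$ outside $(1,6)$, and monotone in $[1,2]$ and in $[5,6]$. Let $\chi\in C^\infty_c((2,5))$ satisfy $0\leq\chi\leq\eta_0$ and $\chi=\eta_0$ in $[3,4]$. With the notation of Lemma \ref{cell}, set
\[
U(y):=-\int_y^{+\infty}h,\qquad\theta:=\frac1\epsilon\Big(y+k\int_{s_*}^s\frac{|\Gamma'|}\delta\Big),\qquad\xi:=h(y)\nu+\chi(y)\cos\theta\,\n.
\]
Fix a smooth $\zeta_0:\R\to[0,1]$, equal to $0$ in $(-\infty,0]$ and to $1$ in $[1,+\infty)$. For $s_0>s_*$ define
\[
u:=\zeta_0(s-s_0)\,t\delta\,\big[U(y)+\epsilon\chi(y)\sin\theta\big]\quad\mbox{in }T,\qquad u:=0\quad\mbox{elsewhere},
\]
and
\[
f:=-\Div a(\nabla u)-|\nabla u|^r,\qquad\omega:=|\nabla u|^{p-2}.
\]

\begin{lemma}
\label{datum}
Let $\epsilon$ be small and let $s_0$ be large, depending on $\epsilon$. Then:
\begin{itemize}
\item[${\rm (i)}$] $u\in C^1_c(\Omega)$, $|\nabla u|\leq\frac12$, $f\in C_c(\Omega)$, and $\|f\|_\infty\to0$ as $s_0\to+\infty$.
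\item[${\rm (ii)}$] In $T\cap\{s>s_0+1\}$ one has $\omega\leq Ct^{p-2}$, and $\omega\approx t^{p-2}$ where $2\leq y\leq5$. If a point $x$ of this set and a point $x'\in T_0$ lie on the same radius of a normal disc, then $\omega(x)\leq C\omega$ on the segment $[x,x']$.
\end{itemize}
\end{lemma}

\begin{proof}
The function $u$ is smooth outside $K$, because $U$ is constant in $[0,1]$ and vanishes in $[6,+\infty)$. By \eqref{fermi}, $\delta\nabla y=\nu+O(\delta)$ and $\epsilon\delta\nabla\theta=\n+O(\delta)$. Hence, in $T$,
\begin{equation}
\label{gradu}
|\nabla u|\leq Ct,\qquad|\nabla^2u|\leq\frac{Ct}{\epsilon\delta},\qquad\nabla u=t\,[\xi+O(\epsilon+\delta)]\ \mbox{ for }s>s_0+1.
\end{equation}
So $a(\nabla u)$ is continuous, vanishes on $K$, and is $C^1$ outside $K$. Its derivative is bounded by $C\epsilon^{-1}t^{p-1}/\delta$, which tends to $0$ as $s\to+\infty$ by \eqref{exps}. This proves (i).

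The first two assertions of (ii) follow from \eqref{gradu}, since $|\xi|\geq\frac12$ for $2\leq y\leq5$. For the other values of $y$,
\[
\nabla u=th\,\nu+\big[(t\delta)'U-t\delta'yh\big]\nabla s,\qquad\mbox{so}\qquad|\nabla u|\approx th+|(t\delta)'||U|.
\]
For $y\leq2$ this is comparable to $th+|(t\delta)'|$, which is non-decreasing in $y$. For $y\geq5$ we have $|U|\leq h$, so it is comparable to $th$, which is non-increasing. The last assertion follows.
\end{proof}

\subsection{Decay of sub-solutions}

We first build the weight for the energy estimate. Put
\[
W:=\kappa^2\min\{\omega,\lambda^2t^{p-2}\}\quad\mbox{in }T,\qquad W:=0\quad\mbox{elsewhere},
\]
and, for $\zeta\in\R^N$,
\[
F(\zeta):=a(\nabla u+\zeta)-a(\nabla u),\qquad G(\zeta):=|\nabla u+\zeta|^r-|\nabla u|^r.
\]

\begin{lemma}
\label{weight}
Let $\lambda\in(0,1)$, and let $\epsilon$ be small, depending on $\lambda$. In the region where $S$ is large enough, there are a locally Lipschitz function $m\approx\exp(\lambda S^\mu)$ and a smooth vector field $J$ such that
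\begin{equation}
\label{divJ}
\Div J\geq c\lambda m\kappa^2t^{p-2}\one_{T_0}-mW
\end{equation}
and, a.e.\ and for all $|\zeta|\leq\frac12$,
\begin{equation}
\label{error}
\Big|G(\zeta)-F(\zeta)\cdot\frac{\nabla m}m-\frac{J\cdot\zeta}m\Big|\leq C\sqrt{W\omega}\,|\zeta|+C\lambda S^b|\zeta|^{p-1}.
\end{equation}
\end{lemma}

\begin{proof}
We evaluate $P,j,\Psi,\Sigma$ at $\eta=\chi(y)$. Set $P_0(y):=P(\chi(y))h(y)^{r-p+1}$ where $h>0$, and $P_0:=0$ elsewhere. Then, for every $y$,
\begin{equation}
\label{celleq2}
B(\xi)-A(\xi)(P_0\nu+\Psi_\theta\,\n)=j\,\e+\Sigma_\theta\,\n^\perp.
\end{equation}
Indeed, this is \eqref{celleq} for $2\leq y\leq5$. Elsewhere $\xi=h\nu$, and both sides vanish.

\smallskip\noindent
\textit{\underline{Step 1}: the weight.} \\
In $T$ define
\[
\psi:=\kappa\delta\Big[-\int_y^{+\infty}P_0+\epsilon\Psi\Big],\qquad\Lambda:=\lambda\big[s^\mu+\zeta_0(y-7)(S^\mu-s^\mu)\big].
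\]
Outside $T$ set $\psi:=0$ and $\Lambda:=\lambda S^\mu$. Let $m:=\exp(\Lambda+\psi)$. We have $\psi=O(\delta)$ and $m\approx\exp(\lambda S^\mu)$. Moreover,
\begin{equation}
\label{gradpsi}
\nabla\psi=\kappa\,[P_0\nu+\Psi_\theta\,\n+O(\epsilon+\delta)]\quad\mbox{and}\quad\nabla\Lambda=\lambda\mu\kappa\nabla s\quad\mbox{in }T\cap\{y<7\},
\end{equation}
while $|\nabla\Lambda|\leq C\lambda S^b$ everywhere, by \eqref{gradS}.

\smallskip\noindent
\textit{\underline{Step 2}: the field.} \\
Let $\Theta:=\epsilon\delta t^{r-1}\exp(\Lambda)\Sigma$, and define $J:=J'+J''$ by
\[
J':=\exp(\Lambda)\,s^{-\tau(r-1)}j\,\sigma^{-1}\e,\qquad J''_i:=\sum_{l=1}^N\partial_l\big[\Theta(\e_i\nu_l-\nu_i\e_l)\big].
\]
Both fields are smooth and supported in $T\cap\{2\leq y\leq5\}$. By \eqref{fermi},
\[
J''=(\nabla\Theta\cdot\nu)\e-(\nabla\Theta\cdot\e)\nu+O(|\Theta|/\delta).
\]
Since $s^{-\tau(r-1)}\sigma^{-1}=t^{r-1}(1+O(\delta))$, we get
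\begin{equation}
\label{J}
J=m\,t^{r-1}\big[j\,\e+\Sigma_\theta\,\n^\perp+O(\epsilon+\delta)\big].
\end{equation}
By antisymmetry, $\Div J''=0$. Using \eqref{fermi} and $\e\cdot\nabla y=O(1/s)$, on the support of $J$ we find
\[
\Div J=\exp(\Lambda)\,s^{-\tau(r-1)}\sigma^{-1}|\nabla s|\,\big[\lambda\mu\kappa j+O(1/s)\big].
\]
Now $t^{r-1}=\kappa t^{p-2}$ and $1/s=\kappa s^{-\mu}$. Also $j\geq0$, with $j=j(\eta_0)>0$ in $T_0$, and $W\geq c\lambda^2\kappa^2t^{p-2}$ on the support of $J$. So \eqref{divJ} holds for large $s$.

\smallskip\noindent
\textit{\underline{Step 3}: proof of \eqref{error}.} \\
Outside $T\cap\{y<7\}$ the functions $u,\psi,J$ vanish, and \eqref{error} follows from $r\geq p-1$ and the bound on $\nabla\Lambda$. In $T\cap\{y<7\}$ consider
\[
\mathcal R:=B(\nabla u)-Da(\nabla u)\nabla\psi-J/m.
\]
Each of the three terms is bounded by $C\kappa\omega$. On the other hand, $A$ and $B$ are homogeneous, and uniformly continuous on bounded sets. So \eqref{Da}, \eqref{gradu}, and \eqref{celleq2}--\eqref{J} give $|\mathcal R|\leq\lambda^2t^{r-1}$ when $\epsilon$ is small and $s$ is large. Therefore $|\mathcal R|\leq C\sqrt{W\omega}$.

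By \eqref{Da}, $|\xi'|^{2-p}Da(\xi')$ is a uniformly continuous function of $(|\xi'|,\xi'/|\xi'|)$ for $0<|\xi'|\leq1$. Hence there is $c_\lambda>0$ such that, whenever $|\zeta|\leq c_\lambda|\nabla u|$,
\[
|F(\zeta)-Da(\nabla u)\zeta|\leq\lambda\omega|\zeta|,\qquad|G(\zeta)-B(\nabla u)\cdot\zeta|\leq\lambda|\nabla u|^{r-1}|\zeta|\leq C\lambda\kappa\omega|\zeta|.
\]
If instead $c_\lambda|\nabla u|<|\zeta|\leq\frac12$, both left-hand sides are at most $C_*|\zeta|^{p-1}$. In view of \eqref{gradpsi}, the left-hand side of \eqref{error} is thus bounded by
\[
(|\mathcal R|+C\lambda\kappa\omega)|\zeta|+C_*|\zeta|^{p-1}.
\]
It remains to note that $\lambda\kappa\omega\leq C\sqrt{W\omega}$, and that $C_*\leq\lambda S^b$ for large $S$.
\end{proof}

In $T$ the quantities $d,S,t,\kappa$ are comparable to powers of $s$. Since $p>2$, we can fix $M\geq3$ so large that
\begin{equation}
\label{M}
d^{M-1}\leq Ct\quad\mbox{and}\quad S^{bp}d^{M(p-2)}\leq C\kappa^2t^{p-2}\quad\mbox{in }T.
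\end{equation}
The next lemma improves polynomial decay at $K$ to exponential decay.

\begin{lemma}
\label{decay}
Let $\lambda$ be small enough, and let $\epsilon,s_0$ be as in Lemmas \ref{datum}--\ref{weight}. Suppose that $z\in C^1(\overline\Omega)$ satisfies $0\leq z\leq d^M$, $\|z\|_{C^1}\leq\frac12$, and
\[
-\Div F(\nabla z)\leq G(\nabla z)\quad\mbox{weakly in }\Omega.
\]
Then
\[
\int_{\Omega\setminus K}\exp(\lambda S^\mu)z^p\leq C_*\|z\|_{C^1}.
\]
\end{lemma}

\begin{proof}
Choose $S_1$ so large that Lemma \ref{weight} holds in $\{S\geq S_1/2\}$, and that $s>s_0+1$ and $\delta\leq\lambda$ in the part of $T$ lying in this set. Put $\Omega_1:=\{S>S_1\}$. For $l>0$, the function $w:=(z-l)_+$ vanishes near $K$. Set
\[
\mathcal D:=\int_{\Omega_1}m\,\big(\omega|\nabla w|^2+|\nabla w|^p\big),\qquad\mathcal P:=\int_{\Omega_1\cap T_0}m\kappa^2t^{p-2}w^2.
\]
All the integrals over the compact set $\{S_1/2\leq S\leq S_1\}$ that arise below are bounded by $C_*\|z\|_{C^1}$, uniformly in $l$.

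\smallskip\noindent
\textit{\underline{Step 1}: energy inequality.} \\
Test with $mw$ times a cut-off function that equals $1$ in $\Omega_1$ and is supported in $\{S>S_1/2\}\cup K$. We use \eqref{mono} and \eqref{error}, and integrate $wJ\cdot\nabla w$ by parts. This gives
\[
c\mathcal D+\frac12\int_{\Omega_1}w^2\Div J\leq C\int_{\Omega_1}mw\big(\sqrt{W\omega}\,|\nabla w|+\lambda S^b|\nabla w|^{p-1}\big)+C_*\|z\|_{C^1}.
\]
By \eqref{divJ} and Young's inequality,
\begin{equation}
\label{energy}
\mathcal D+\lambda\mathcal P\leq C\int_{\Omega_1}mWw^2+C\lambda^p\int_{\Omega_1}mS^{bp}w^p+C_*\|z\|_{C^1}.
\end{equation}

\smallskip\noindent
\textit{\underline{Step 2}: Poincar\'e inequality across the tube.} \\
Let $x,x'$ be as in Lemma \ref{datum}(ii). Integrating along the segment $[x,x']$, parametrized by $y$, we obtain
\[
W(x)w(x)^2\leq2\lambda^2\kappa^2t^{p-2}w(x')^2+C\delta^2\int_{[x,x']}\omega|\nabla w|^2\,{\rm d}y.
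\]
On each normal disc $m$ is comparable to a constant, and the volume density along the radii is comparable to a multiple of $y^{n-2}$. Moreover, $y(x)\leq Cy$ on $[x,x']$. So we can average over $x'$ and integrate in $x$ to get
\begin{equation}
\label{poinc1}
\int_{\Omega_1}mWw^2\leq C\lambda^2(\mathcal P+\mathcal D)+C_*\|z\|_{C^1}.
\end{equation}

\smallskip\noindent
\textit{\underline{Step 3}: Poincar\'e inequality between the turns of the tube.} \\
For $x\in\Omega_1$ let $B_x$ be the ball with center $x$ and radius $C_1S(x)^{-b}$. By Lemma \ref{curve}(ii), we can fix $C_1$ so that $|B_x\cap T_0|\geq c|B_x|$. By \eqref{gradS} and $\iota<b$, for large $S_1$ we have $S(x)/2\leq S\leq2S(x)$ and $m\approx m(x)$ in $B_x$. Hence
\[
\int_{B_x}mS^{bp}w^p\leq C\int_{B_x}m|\nabla w|^p+C\int_{B_x\cap T_0}mS^{bp}w^p.
\]
In $T_0$, the bound $w\leq d^M$ and \eqref{M} give $S^{bp}w^p\leq C\kappa^2t^{p-2}w^2$. Covering $\Omega_1$ by such balls with bounded overlap, we obtain
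\begin{equation}
\label{poinc2}
\int_{\Omega_1}mS^{bp}w^p\leq C(\mathcal D+\mathcal P)+C_*\|z\|_{C^1}.
\end{equation}

From \eqref{energy}--\eqref{poinc2},
\[
\mathcal D+\lambda\mathcal P\leq C\lambda^2(\mathcal D+\mathcal P)+C_*\|z\|_{C^1},
\]
with $C$ independent of $\lambda$. We fix $\lambda$ so that $C\lambda\leq\frac12$, and get $\mathcal D+\mathcal P\leq C_*\|z\|_{C^1}$. Now insert this in \eqref{poinc2} and let $l\to0^+$. This proves the estimate on $\Omega_1$. On the rest of $\Omega\setminus K$ the weight is bounded.
\end{proof}

\subsection{Non-uniqueness and conclusion}

\begin{proof}[Proof of Theorem \ref{nonuniq}]
Fix $\lambda,\epsilon,s_0$ as in Lemma \ref{decay}, with $s_0$ so large that $\|f\|_\infty$ is as small as required. Put $g(\xi):=\min\{|\xi|,1\}^r$. For every small $\ell>0$ we shall find a solution of \eqref{aprob} that equals $-\ell$ on $K$.

Let $\Phi\in C^2([0,+\infty))$ be concave, with $\Phi(x)=x$ in $[0,\frac12]$ and $\Phi=1$ in $[2,+\infty)$. Set $Z_\ell:=\ell\,\Phi(d^M/\ell)$. Then $0\leq Z_\ell\leq\min\{\ell,d^M\}$, and $Z_\ell\geq d^M/2$ where $d^M\leq2\ell$. Elsewhere $Z_\ell=\ell$; in particular this holds on $\partial\Omega$ for small $\ell$. Uniformly in $\ell$, we have $|\nabla Z_\ell|\leq Cd^{M-1}$ and $|\nabla^2Z_\ell|\leq C$.

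By \eqref{gradu} and \eqref{M}, the field $a(\nabla u+\nabla Z_\ell)$ is Lipschitz, uniformly in $\ell$. So there is $C_0$, independent of $\ell$, such that
\[
-\Div a(\nabla u+\nabla Z_\ell)-g(\nabla u+\nabla Z_\ell)-f\geq-C_0\one_{\{0<d^M\leq2\ell\}}\quad\mbox{a.e.\ in }\Omega.
\]
Define the penalty
\[
\pi(x,z):=C_0\min\big\{1,\ (4z\,d(x)^{-M}-1)_+\big\}\quad\mbox{if }x\notin K,\qquad\pi(x,z):=0\quad\mbox{if }x\in K.
\]
Outside $K$ it vanishes for $z\leq d^M/4$ and equals $C_0$ for $z\geq d^M/2$. Thus $u-\ell$ is a sub-solution, and $u-\ell+Z_\ell$ is a super-solution, of
\begin{equation}
\label{penal}
-\Div a(\nabla v)=f+g(\nabla v)-\pi(x,v-u+\ell)\quad\mbox{in }\Omega,\qquad v=0\quad\mbox{on }\partial\Omega.
\end{equation}
Proposition \ref{subsuper} gives a solution $v_\ell$ such that $z_\ell:=v_\ell-u+\ell$ satisfies $0\leq z_\ell\leq Z_\ell$. The family $\{v_\ell\}$ is bounded in $C^{1,\alpha}(\overline\Omega)$ and converges uniformly to $u$. Hence $z_\ell\to0$ in $C^1(\overline\Omega)$ as $\ell\to0^+$. For small $\ell$ we thus have $|\nabla v_\ell|\leq1$, so $g(\nabla v_\ell)=|\nabla v_\ell|^r$. As $\pi\geq0$, Lemma \ref{decay} applies to $z_\ell$ and yields
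\begin{equation}
\label{small}
\lim_{\ell\to0^+}\int_{\Omega\setminus K}\exp(\lambda S^\mu)z_\ell^p=0.
\end{equation}

We claim that $z_\ell\leq d^M/4$ for small $\ell$. Suppose $z_\ell(x)>d(x)^M/4$ at some point $x$. Then $0<d(x)^M<4\ell$. In the ball with center $x$ and radius $d(x)^M/8$ we have $z_\ell\geq d(x)^M/8$ and $0<d\leq2d(x)$. So the integral in \eqref{small} is at least
\[
c\,d(x)^{M(N+p)}\exp\big(\lambda(2d(x))^{-\mu/\iota}\big).
\]
This is bounded below by a positive constant independent of $x$ and $\ell$, which contradicts \eqref{small} when $\ell$ is small.

Therefore the penalty in \eqref{penal} vanishes, and $v_\ell$ solves \eqref{aprob} for all small $\ell>0$. These solutions are distinct, since $v_\ell=-\ell$ on $K$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainthm}]
If $r\geq N(p-1)$, then $g(\xi)=|\xi|^r$ satisfies \eqref{hypg}, and Theorem \ref{compthm} gives uniqueness. If $p-1\leq r<N(p-1)$ and $r\neq p$, uniqueness fails by Theorem \ref{nonuniq}. We recall the arguments for the two known cases.

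Let $r=p$, and let $u_1,u_2$ solve \eqref{model}. The positive functions $U_i:=\exp(u_i/(p-1))$ equal $1$ on $\partial\Omega$ and solve $-\Delta_pU_i=(p-1)^{1-p}fU_i^{p-1}$. Test these equations with $(U_1^p-U_2^p)/U_i^{p-1}$ and subtract. We obtain equality in the D\'iaz--Sa\'a inequality, so $U_1/U_2$ is constant and $u_1=u_2$.

Let $0<r<p-1$, and suppose $0\in\Omega$. For a suitable $c>0$ the function $-c|x|^{\frac{p-r}{p-1-r}}$ solves $-\Delta_pv=|\nabla v|^r$. For small $\ell>0$, apply Proposition \ref{subsuper} with
\[
\mathcal F:=\min\{|\xi|,1\}^r,\qquad\underline v:=\big(\ell-c|x|^{\frac{p-r}{p-1-r}}\big)_+,\qquad\overline v:=\ell.
\]
We get a solution $v_\ell$ with $v_\ell(0)=\ell$. As above, $v_\ell\to0$ in $C^1(\overline\Omega)$, so $v_\ell$ solves \eqref{model} with $f=0$ for all small $\ell$.
\end{proof}

\begin{rmk}
The assumption $p>2$ is used in both directions: through $\beta>0$ in Proposition \ref{key}, and through \eqref{M} in the counterexample. The case $1<p<2$ is not treated here.
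\end{rmk}

\end{document}
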